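\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}

\begin{document}

\title{\bf Local smoothing, positivity and Harnack inequalities\\
for the fast $p$-Laplacian equation, without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local $L^r$--$L^\infty$ smoothing effect of Bonforte, Iagar and V\'azquez for $u_t=\Delta_pu$, $1<p<2$. The excess of $u$ over an explicit barrier satisfies one differential inequality, which forces it to vanish in finite time. No iteration and no a priori boundedness are needed.

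The positivity estimates and the intrinsic Harnack inequalities of the same authors then follow by comparison and one more test function. For $p<2n/(n+1)$ we obtain the optimal power of the ratio of Lebesgue norms in the Harnack inequality.
\end{abstract}

\section{Introduction}

This paper concerns local bounds for weak solutions of
\begin{equation}\label{PLE}
u_t=\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u),\qquad 1<p<2,
\end{equation}
in a cylinder $Q_T=\Omega\times(0,T]$, where $\Omega\subseteq\RR^n$ is open and $n\ge1$. No lateral condition is imposed. Bonforte, Iagar and V\'azquez \cite{BIV} bounded such solutions from above by a local $L^r$ norm of the initial datum. They also proved a quantitative lower bound, and combined the two into Harnack inequalities for the whole range $1<p<2$. Our aim is a simpler proof of these results.

Local upper bounds for \eqref{PLE} go back to DiBenedetto and Herrero \cite{DH}; see also \cite{DiB,DGVbook}. The usual proof joins a De Giorgi or Moser iteration to an estimate for the growth of local $L^r$ norms. For small $p$ weak solutions may be unbounded, so qualitative boundedness needs its own argument. In \cite{BIV} this is a comparison with extended large solutions, whose construction relies on a new energy inequality for gradients. The recent work \cite{BDGL}, which covers systems with measurable coefficients, uses one iteration to prove boundedness and another to quantify it.

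We replace all these steps by an extinction argument. If $W$ is a strict supersolution, then $u-W$ satisfies a diffusion inequality with an absorption term that stays bounded below as $u-W\to0$. Hence $(u-W)_+$ should vanish in finite time. To make this local we take $W$ infinite on the boundary of a \emph{shrinking} ball. The motion of the boundary makes the absorption dominate $|\nabla W|$, and then the Sobolev inequality in $W^{1,1}$ is all that is needed. One computation covers every dimension and every exponent, including $r=1$.

Harnack inequalities for $p>2n/(n+1)$ are proved in \cite{DK,DGV}. For smaller $p$ the constant has to depend on the solution. Besides \cite{BIV}, such results were obtained in \cite{DGVsub,FV} for more general equations, by expansion of positivity. For the lower bound we keep the plan of \cite{BV,BIV}: reflection, monotonicity in time, and a bound on the flux of mass. Here the flux is controlled by one test function. This replaces the gradient estimate of \cite{DH}, the covering and the optimization of parameters used in \cite{BIV}.

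\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec.main} contains the statements.

\textsc{Upper bounds.} The smoothing effect is proved in Section \ref{sec.upper}, which is independent of the later sections.

\textsc{Lower bounds.} Section \ref{sec.lower} treats a Dirichlet problem and deduces the positivity estimates.

\textsc{Harnack inequalities.} They are proved in Section \ref{sec.harnack}, together with the optimality of the exponent.

\textsc{Panorama.} Section \ref{sec.pan} records the origin of the ideas and the scope of the method. The textbook facts that we use are stated in the Appendix.

\section{Statements of the main results}\label{sec.main}

\subsection{The notion of solution}

Put $A(\xi)=|\xi|^{p-2}\xi$. A \emph{local weak subsolution} is a function
\[
u\in C\big((0,T];L^2_{\rm loc}(\Omega)\big)\cap L^p_{\rm loc}\big((0,T];W^{1,p}_{\rm loc}(\Omega)\big)
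\]
such that $u_t\le\nabla\cdot A(\nabla u)$ in distributions. It is a \emph{local weak solution} if equality holds. We say that $u$ has initial trace $u_0$ if $u(t)\to u_0$ in $L^1_{\rm loc}(\Omega)$ as $t\to0$. These classes contain the strong solutions and the continuous solutions considered in \cite{BIV}. Suprema and infima are essential ones, so our bounds hold pointwise whenever $u$ is continuous.

We set
\[
p'=\frac p{p-1},\qquad p_c=\frac{2n}{n+1},\qquad r_c=\frac{n(2-p)}p,\qquad
\vartheta_r=\frac1{rp+(p-2)n}=\frac1{p(r-r_c)}.
\]
Thus $r_c>1$ exactly when $p<p_c$. An exponent $r$ is \emph{admissible} if $r\ge\max\{1,r_c\}$, with the case $r=r_c=1$ excluded. Positive constants $c,C$ depend only on $n,p$ and the Lebesgue exponent in use, and $a\asymp b$ means $cb\le a\le Cb$. The equation is invariant under $u\mapsto-u$, under addition of constants, and under the scalings
\begin{equation}\label{scaling}
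u\longmapsto k^{-1}u(x_1+\rho x,\,k^{2-p}\rho^pt),\qquad k,\rho>0.
\end{equation}

\subsection{Local smoothing effect}

\begin{theorem}\label{upper}
Let either $1<p\le p_c$ and $r>r_c$, or $p_c<p<2$ and $r\ge1$. Let $u$ be a local weak subsolution in $Q_T$ with initial trace $u_0\in L^r_{\rm loc}(\Omega)$. If $B_R(x_0)\subset\Omega$ and $0<t\le T$, then
\begin{equation}\label{smooth}
\sup_{B_{R/2}(x_0)}u(\cdot,t)\le\frac{C_1}{t^{n\vartheta_r}}
\left[\int_{B_R(x_0)}(u_0)_+^r\dx\right]^{p\vartheta_r}
+C_2\left(\frac t{R^p}\right)^{\frac1{2-p}},
\end{equation}
where $C_1$ and $C_2$ depend only on $n,p,r$.
\end{theorem}

\noindent\textbf{Remarks.} (i) This contains \cite[Theorem 2.1]{BIV}, which is stated for strong solutions at the point $x_0$. For a solution we may apply \eqref{smooth} to $-u$ as well, and so bound $|u|$.

(ii) The version with two radii $R<R_0$ \cite[Theorem 3.1]{BIV} follows by using \eqref{smooth} on balls of radius $R_0-R$.

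\subsection{Lower bounds}

Let $u_0\ge0$. As in \cite{BIV}, the \emph{minimal life time} $T_m$ is the extinction time of the solution in $B_{3R}(x_0)$ with zero lateral values and initial datum $u_0\chi_{B_R(x_0)}$. That solution is the increasing limit of those with data $\min\{u_0,j\}\chi_{B_R(x_0)}$, so $T_m$ is the supremum of their extinction times.

\begin{theorem}\label{lower}
Let $u\ge0$ be a local weak solution in $Q_T$ with initial trace $u_0\in L^1_{\rm loc}(\Omega)$, and let $\overline{B_{4R}(x_0)}\subset\Omega$. Assume that $M=\int_{B_R(x_0)}u_0\dx>0$ and $T_m<\infty$. Then, for $0<t\le T$,
\begin{equation}\label{AC}
\frac M{R^n}\le C_3\left(\frac t{R^p}\right)^{\frac1{2-p}}
+C_4\,t^{-\frac{p-1}{2-p}}\,T_m^{\frac1{2-p}}R^{-p}\inf_{B_R(x_0)}u(\cdot,t)^{p-1},
\end{equation}
where $C_3$ and $C_4$ depend only on $n,p$. In particular, if also
\begin{equation}\label{tstar}
t\le t^*:=(2C_3)^{p-2}R^{p-n(2-p)}M^{2-p},
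\end{equation}
then
\begin{equation}\label{posit}
\inf_{B_R(x_0)}u(\cdot,t)^{p-1}\ge(2C_4)^{-1}R^{p-n}\,t^{\frac{p-1}{2-p}}\,T_m^{-\frac1{2-p}}M.
\end{equation}
\end{theorem}

This contains \cite[Theorems 2.2 and 2.3]{BIV}. To remove $T_m$, we use the ratio
\[
\sigma_q(w)=\left(\frac1{|B_R|}\int_{B_R(x_0)}w\dx\right)
\left(\frac1{|B_R|}\int_{B_R(x_0)}w^q\dx\right)^{-1/q}\in(0,1].
\]

\begin{corollary}\label{cor}
If $q$ is admissible and $u_0\in L^q(B_R(x_0))$, the assumption $T_m<\infty$ in Theorem \ref{lower} holds automatically, and
\begin{equation}\label{positq}
\inf_{B_R(x_0)}u(\cdot,t)\ge c\,\sigma_q(u_0)^{\frac1{p-1}}\left(\frac t{R^p}\right)^{\frac1{2-p}}
\qquad\text{for }0<t\le\min\{t^*,T\}.
\end{equation}
\end{corollary}

\subsection{Harnack inequalities}

Let $r$ be as in Theorem \ref{upper}. We put
\[
\kappa=0\quad\text{if }p>p_c,\qquad\qquad
\kappa=\frac1{p-1}\cdot\frac{1-1/r_c}{1-1/r}\quad\text{if }p<p_c.
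\]
If $p=p_c$, then $\kappa$ may be any positive number.

\begin{theorem}\label{harnack}
Let $u\ge0$ be a local weak solution in $Q_T$ with initial trace $u_0\in L^r_{\rm loc}(\Omega)$, and let $\overline{B_{4R}(x_0)}\subset\Omega$. Let $0\le t_0<T$ be such that $u(t_0)\not\equiv0$ in $B_R(x_0)$. Set
\[
\sigma=\sigma_r(u(t_0)),\qquad
t^*(t_0)=h_2R^{p-n(2-p)}\|u(t_0)\|_{L^1(B_R(x_0))}^{2-p}.
\]
Then, for $0<\e\le1$ and all times $t_1,t_2\le T$ in $[t_0+\e t^*(t_0),\,t_0+t^*(t_0)]$,
\begin{equation}\label{H}
\inf_{B_R(x_0)}u(\cdot,t_1)\ge h_1\,\e^{\frac{rp\vartheta_r}{2-p}}\,
\sigma^{rp\vartheta_r+\kappa}\sup_{B_{R/2}(x_0)}u(\cdot,t_2).
\end{equation}
Here $h_1=h_1(n,p,r,\kappa)>0$ and $h_2=h_2(n,p)>0$. If $p<p_c$, the power of $\sigma$ cannot be lowered, whatever the choice of $h_1$ and $h_2$.
\end{theorem}

\noindent\textbf{Remarks.} (i) The choices $t_2=t$ and $t_1=t\pm\theta$ give the forward, backward and elliptic inequalities.

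(ii) Theorem 2.6 of \cite{BIV} (we follow the arXiv version) is printed with $1/(2-p)$ in place of $\kappa$, whereas the argument given there leads to $1/(p-1)$. Since $\sigma\le1$, estimate \eqref{H} always implies the version with $1/(p-1)$. It implies the printed version whenever $\kappa\le1/(2-p)$, which covers all $p\ge p_c$ and all $p\ge3/2$. In the remaining cases the printed version is false, by the last assertion of the theorem. An example is $n=2$, $p=11/10$, where $\kappa>35/9$ and $1/(2-p)=10/9$.

\section{Local smoothing effect}\label{sec.upper}

\subsection{An estimate for small data}

\begin{proposition}\label{small}
For each admissible $r$ there are $\e_0,C_0>0$, depending only on $n,p,r$, with the following property. Let $u$ be a local weak subsolution in $Q_T$ with initial trace $u_0$, and let $\overline{B_\rho(x_1)}\subset\Omega$, $k>0$ and $0<t\le T$. If
\[
k^{2-p}\rho^p=2t\qquad\text{and}\qquad\int_{B_\rho(x_1)}(u_0)_+^r\dx\le\e_0k^r\rho^n,
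\]
then $u(\cdot,t)\le C_0k$ a.e.\ in $B_{\rho/2}(x_1)$.
\end{proposition}

\begin{proof}
By \eqref{scaling} we may assume that $x_1=0$ and $k=\rho=1$. We have to bound $u$ at time $1/2$.

\medskip
\noindent\textbf{Step 1. The barrier.} Let
\[
d=1-t-|x|^{p'},\qquad\gamma=\frac p{2-p}>1,\qquad W=Kd^{-\gamma}\quad\text{on }\{d>0,\ t\ge0\}.
\]
Then $W_t=K\gamma d^{-\gamma-1}$ and $\nabla W=p'W_t|x|^{p'-2}x$, so that $A(\nabla W)=(p'W_t)^{p-1}x$. Since $(\gamma+1)(2-p)=2$ and $d\le1$,
\[
\Delta_pW=(p'W_t)^{p-1}\left(n+p(\gamma+1)\frac{|x|^{p'}}d\right)
\le\frac{CW_t^{p-1}}d\le CK^{p-2}W_t .
\]
Fix $K=K(n,p)\ge1$ so large that $\Delta_pW\le W_t/2$. Then
\begin{equation}\label{f}
f:=W_t-\Delta_pW\ge\tfrac12W_t\ge c\,(1+|\nabla W|).
\end{equation}
Put $z=(u-W)_+$ where $d>0$, and $z=0$ elsewhere. On $\{z>0\}$ let
\[
G=\big(A(\nabla u)-A(\nabla W)\big)\cdot(\nabla u-\nabla W)
\ge\big(|\nabla u|^{p-1}-|\nabla W|^{p-1}\big)\big(|\nabla u|-|\nabla W|\big)\ge0,
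\]
and let $G=0$ elsewhere. At each point of $\{z>0\}$, either $|\nabla u|\le2|\nabla W|$ or $G\ge c|\nabla u|^p$. In both cases \eqref{f} gives
\begin{equation}\label{grad}
|\nabla z|\le C\,(G^{1/p}+f).
\end{equation}

\noindent\textbf{Step 2. Two functions of one variable.} Let $\eta=0$ if $r>1$, and $\eta=p(1-r_c)/n>0$ if $r=1$. In either case $2-p+\eta\le pr/n$. For $s\ge0$ define
\[
J''(s)=(1+s)^{r-2-\eta},\quad J(0)=J'(0)=0,\qquad\Psi(s)=J(s)(1+s)^{-r/n}.
\]
Then $J'\asymp s(1+s)^{r-2}$ and $J\asymp s^2(1+s)^{r-2}$. Consequently $|\Psi'|\le CJ'(1+s)^{-r/n}$, and
\[
\frac{|\Psi'|^p}{J''J^{p-1}}\le Cs^{2-p}(1+s)^{\eta-pr/n}\le C.
\]
We shall use these facts in the form
\begin{equation}\label{Psi}
|\Psi'|\le CJ',\qquad|\Psi'|\le C(J'')^{1/p}J^{1/p'}.
\end{equation}
Moreover, for $0<\lambda\le1$,
\begin{equation}\label{split}
J\le\lambda J'+C\lambda^{-2/n}\,\Psi J^{1/n}.
\end{equation}
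Indeed, for $s\le\lambda$ convexity gives $J\le sJ'\le\lambda J'$. For $s>\lambda$ we have $\Psi J^{1/n}\asymp J\,(s/(1+s))^{2/n}\ge c\lambda^{2/n}J$.

\medskip
\noindent\textbf{Step 3. The energy inequality.} Set
\[
y(t)=\int J(z)\dx,\qquad D(t)=\int\big(J''(z)G+J'(z)f\big)\dx,
\]
where the integrands vanish outside $\{z>0\}$. We claim that
\begin{equation}\label{energy}
y(b)+\int_a^bD\dt\le y(a)\le C\e_0\qquad\text{for }0<a<b\le\tfrac12 .
\end{equation}
Formally this comes from testing $(u-W)_t-\nabla\cdot(A(\nabla u)-A(\nabla W))\le-f$ with $J'(z)$. Since $u$ may be unbounded, we truncate. Let $J_j$ be the primitive of $\min\{J',j\}$ that vanishes at $0$, and let $\zeta=\min\{1,(d/\delta-1)_+\}$. The test function $J_j'(z)\zeta$ is allowed by A1, and it yields
\[
\begin{split}
\left[\int J_j(z)\zeta\dx\right]_a^b&+\int_a^b\!\!\int\big(J_j''(z)G+J_j'(z)f\big)\zeta\dx\dt\\
&\le\int_a^b\!\!\int\Big(J_j(z)\zeta_t-J_j'(z)\big(A(\nabla u)-A(\nabla W)\big)\cdot\nabla\zeta\Big)\dx\dt .
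\end{split}
\]
Here $\zeta_t\le0$, $A(\nabla W)\cdot\nabla\zeta\le0$ and $|\nabla\zeta|\le p'/\delta$. Wherever $J_j'(z)\nabla\zeta\ne0$ we have $u>W\ge(2\delta)^{-\gamma}$, and hence $J_j'(z)\le j(2\delta)^\gamma u$. So the right-hand side is at most
\[
Cj\,\delta^{\gamma-1}\int_a^b\!\!\int_{B_1}|u|\,|\nabla u|^{p-1}\dx\dt,
\]
which tends to $0$ with $\delta$. This proves the first inequality in \eqref{energy} with $J_j$ in place of $J$.

In particular $\int J_j(z)\dx$ is nonincreasing in time. Since $W\ge1$ and $J_j$ is Lipschitz, its limit as $t\to0$ is at most
\[
\int_{B_1}J_j\big((u_0-1)_+\big)\dx\le C\int_{B_1}(u_0)_+^r\dx\le C\e_0 .
\]
Monotone convergence as $j\to\infty$ gives \eqref{energy}.

\medskip
\noindent\textbf{Step 4. A Nash-type inequality.} Fix a time at which $u(t)\in W^{1,p}(B_1)$ and $D(t)<\infty$; almost every time has these properties. By \eqref{grad}, \eqref{Psi} and Young's inequality,
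\[
|\nabla\Psi(z)|\le C\big((J''G)^{1/p}J^{1/p'}+J'f\big)\le C\,(J''G+J'f+J).
\]
On almost every chord of $B_1$ parallel to an axis, $u(t)$ is absolutely continuous and bounded. Hence $z$ vanishes near the points of the chord where $d=0$, and $\Psi(z)$ is absolutely continuous on the whole line. As $0\le\Psi\le J$, it follows that $\Psi(z)\in W^{1,1}(\RR^n)$. The inequalities of H\"older and Sobolev (see A3) give
\[
\int\Psi(z)J(z)^{1/n}\dx\le\|\Psi(z)\|_{\frac n{n-1}}\,y^{1/n}\le C\,(D+y)\,y^{1/n}.
\]
Also $\int J'(z)\dx\le CD$ by \eqref{f}. Integrating \eqref{split}, we find
\[
y\le C\lambda D+C\lambda^{-2/n}y^{1/n}(D+y).
\]
Take $\e_0$ so small that $y\le1$. If $y>0$, choose $\lambda=y^\nu$ with $\nu=1/(n+2)$. Then $y\le Cy^\nu(D+y)$. For $\e_0$ small the last term is absorbed, and we obtain
\begin{equation}\label{nash}
D\ge c\,y^{1-\nu}.
\end{equation}

\noindent\textbf{Step 5. Extinction.} By \eqref{energy} and \eqref{nash}, the function $y^\nu$ is nonincreasing, and $(y^\nu)'\le-c\nu$ a.e.\ where $y>0$. If $y(1/2)>0$, integration over $(0,1/2)$ gives $c\nu/2\le(C\e_0)^\nu$, which is false for small $\e_0$. Hence $u\le W$ at time $1/2$. At that time $d\ge1/4$ on $B_{1/2}$, because $p'>2$. We may therefore take $C_0=4^\gamma K$.
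\end{proof}

\subsection{Proof of Theorem \ref{upper}}

Let $I=\int_{B_R(x_0)}(u_0)_+^r\dx$, which we may assume finite. Define $k$ and $\rho$ by
\[
k=\frac{(I/\e_0)^{p\vartheta_r}}{(2t)^{n\vartheta_r}}+\left(\frac{2t}{(R/2)^p}\right)^{\frac1{2-p}},
\qquad k^{2-p}\rho^p=2t .
\]
The second term of $k$ ensures that $\rho\le R/2$. The first ensures that
\[
\e_0k^r\rho^n=\e_0(2t)^{n/p}k^{r-r_c}\ge I.
\]
So Proposition \ref{small} applies at every $x_1\in B_{R/2}(x_0)$. It gives $u(\cdot,t)\le C_0k$ a.e.\ in $B_{R/2}(x_0)$, which is \eqref{smooth}.\qed

\section{Positivity}\label{sec.lower}

By scaling we take $x_0=0$ and $R=1$. Let $g\ge0$ be bounded, not identically zero, and zero outside $B_1$. Denote by $v$ and $V$ the solutions in $B_3$ and $B_4$ with initial datum $g$ and zero lateral values. Let $T_3$ and $T_4$ be their extinction times; by comparison (A2), $T_3\le T_4$. Write $S=B_4\setminus\overline{B_3}$.

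Extended by zero, $V$ is a subsolution in $\RR^n$ (A2). We apply Theorem \ref{upper}, with $r=n$, on unit balls disjoint from $B_1$, and get
\begin{equation}\label{outside}
V(x,t)\le C_*\,t^{\frac1{2-p}}\qquad\text{for }|x|>2 .
\end{equation}

\subsection{Bounds for the extinction time}

\begin{lemma}\label{times}
For every admissible $q$ we have $T_4\le C\|g\|_q^{2-p}$. Moreover $T_4\le CT_3$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{ext}
V(\cdot,s)\le H\quad\Longrightarrow\quad T_4\le s+CH^{2-p}.
\end{equation}
The function $X=2-|x/4|^{p'}$ lies between $1$ and $2$ in $B_4$, and $-\Delta_pX$ is a constant $\mu>0$. If $h'=-\mu h^{p-1}/2$ and $h(s)=H$, then $h(t)X(x)$ is a supersolution lying above $V$. It vanishes at time $s+CH^{2-p}$, which proves \eqref{ext}.

Apply Proposition \ref{small} at every $x_1$, with exponent $q$, $\rho=1$ and $k=\e_0^{-1/q}\|g\|_q$. It gives $V(\cdot,k^{2-p}/2)\le C_0k$, and \eqref{ext} yields the first bound.

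Next let $H=C_*T_3^{1/(2-p)}$. By \eqref{outside}, $V\le H$ outside $B_2$ up to time $T_3$. Comparison in $B_3$ gives $V\le v+H$ there up to that time. Hence $V(\cdot,T_3)\le H$ in all of $B_4$, and \eqref{ext} yields the second bound.
\end{proof}

\subsection{The flux of mass}

\begin{lemma}\label{flux}
If $0\le a<b$ and $V\le H$ in $S\times(a,b)$, then
\[
\int_{B_3}V(a)\dx\le\int_{B_4}V(b)\dx+C(b-a)H^{p-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $H>0$. For $x\in B_4$ and $s\ge0$ let $\psi(x)=2H(4-|x|)$ and
\[
F(x,s)=\min\left\{1,\frac{(\psi(x)-\min\{s,H\})_+}H\right\},\qquad
\Theta(x,s)=\int_0^sF(x,\tau)\,{\rm d}\tau .
\]
Then $F=1$ on $B_3$ and $F=0$ on $\partial B_4$. Thus $0\le\Theta\le s$, and $\Theta=s$ on $B_3$.

The gradient of $F(x,V)$ equals $(\nabla\psi-\nabla V)/H$ on the set $E=\{0<F(x,V)<1\}\subset S$, and it vanishes a.e.\ elsewhere. Testing the equation with $F(x,V)$, we obtain
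\[
\frac{\rm d}{{\rm d}t}\int_{B_4}\Theta(x,V)\dx
=\frac1H\int_E\big(|\nabla V|^p-A(\nabla V)\cdot\nabla\psi\big)\dx
\ge-\frac1H\int_E|\nabla\psi|^p\dx\ge-CH^{p-1}.
\]
Integration over $(a,b)$ finishes the proof.
\end{proof}

\subsection{Reflection and monotonicity in time}

The next lemma combines the Aleksandrov principle, as used in \cite{BV,BIV}, with the scaling argument of B\'enilan and Crandall \cite{BC}.

\begin{lemma}\label{refl}
If $0<t\le s$, then $\displaystyle\sup_SV(\cdot,s)\le(s/t)^{\frac1{2-p}}\inf_{B_1}V(\cdot,t)$.
\end{lemma}

\begin{proof}
Let $\lambda=s/t\ge1$. The function $\lambda^{1/(2-p)}V(x,\tau/\lambda)$ solves the same Dirichlet problem with a larger datum. Hence $V(\cdot,s)\le\lambda^{1/(2-p)}V(\cdot,t)$, and it suffices to treat $s=t$.

Let $x\in B_1$ and $x'\in S$ be Lebesgue points of $V(\cdot,t)$, and let $\mathcal R$ be the reflection that exchanges them. The origin lies on the same side of the mirror as $x$, at distance
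\[
\frac{|x'|^2-|x|^2}{2|x'-x|}\ge\frac{|x'|-|x|}2>1 .
\]
So the part $U$ of $B_4$ on the side of $x'$ does not meet $B_1$, and $\mathcal RU\subset B_4$. On the parabolic boundary of $U\times(0,t)$, either $V=0$ or $V=V\circ\mathcal R$. By comparison, $V\le V\circ\mathcal R$ in $U$. Averaging over small balls around $x'$ gives $V(x',t)\le V(x,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{lower} and Corollary \ref{cor}}

Take $g=\min\{u_0,j\}\chi_{B_1}$. Then $V\le u$ by comparison, and $T_4\le CT_3\le CT_m$ by Lemma \ref{times}.

We apply Lemma \ref{flux} on $(0,t)$ with $H=C_*t^{1/(2-p)}$, as \eqref{outside} allows. Bounding the mass of $V(t)$ in $S$ by \eqref{outside} too, we get
\[
\int_{B_1}g\dx\le\int_{B_3}V(t)\dx+Ct^{\frac1{2-p}}.
\]
If $t\ge T_4$, the integral on the right is zero. Otherwise Lemma \ref{refl} lets us apply Lemma \ref{flux} on $(t,T_4)$ with $H=(T_4/t)^{1/(2-p)}\inf_{B_1}u(\cdot,t)$. Since $V(T_4)=0$,
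\[
\int_{B_3}V(t)\dx\le CT_4H^{p-1}\le C\,T_m^{\frac1{2-p}}\,t^{-\frac{p-1}{2-p}}\inf_{B_1}u(\cdot,t)^{p-1}.
\]
Letting $j\to\infty$ proves \eqref{AC}. For $t\le t^*$ the first term on the right of \eqref{AC} is at most half of the left-hand side, and \eqref{posit} follows.

Finally, Lemma \ref{times} gives $T_m\le C\|u_0\|_{L^q(B_1)}^{2-p}$. Inserting this in \eqref{posit} proves \eqref{positq}.\qed

\section{Harnack inequalities}\label{sec.harnack}

\subsection{Proof of inequality \eqref{H}}

If $t_0>0$, then $u(t_0)$ is locally bounded by Theorem \ref{upper}. So we may translate time and assume that $t_0=0$. By \eqref{scaling} we may also assume that $x_0=0$, $R=1$ and $\|u_0\|_{L^1(B_1)}=1$. Take $h_2=(2C_3)^{p-2}$, so that $t^*=h_2$. Since $\|u_0\|_{L^r(B_1)}\asymp\sigma^{-1}$ and $\e,\sigma\le1$, Theorem \ref{upper} gives
\begin{equation}\label{Hup}
\sup_{B_{1/2}}u(\cdot,t_2)\le C\e^{-n\vartheta_r}\sigma^{-rp\vartheta_r}.
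\end{equation}

We claim that there is an admissible $q\le r$ with $\sigma_q(u_0)^{1/(p-1)}\ge\sigma^\kappa$. If $p>p_c$, take $q=1$, for which $\sigma_q=1$. If $p\le p_c$, H\"older's inequality gives
\[
\sigma_q(u_0)\ge\sigma^{\frac{1-1/q}{1-1/r}}\qquad\text{for }1\le q\le r .
\]
We then take $q=r_c$ when $p<p_c$, and $q>1$ close to $1$ when $p=p_c$. Corollary \ref{cor} now gives
\begin{equation}\label{Hlow}
\inf_{B_1}u(\cdot,t_1)\ge c\,\e^{\frac1{2-p}}\sigma^\kappa .
\end{equation}
Since $\frac1{2-p}+n\vartheta_r=\frac{rp\vartheta_r}{2-p}$, estimates \eqref{Hup} and \eqref{Hlow} yield \eqref{H}.\qed

\subsection{Optimality of the exponent}

Let $p<p_c$, so that $r>r_c>1$ and $p<n$. Fix any $h_2>0$. In this subsection constants may also depend on $h_2$. For small $\rho>0$, let $u$ be the solution in $B_6$ with zero lateral values and
\[
u_0=\rho^{-n}\chi_{B_\rho}+H\chi_{B_\ell},\qquad
H=\rho^{-\frac{n(r-1)}{r-r_c}},\qquad\ell=LH^{-\frac{2-p}p}.
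\]
The large constant $L$ will be chosen independently of $\rho$. Since $H\ge\rho^{-n}$, we have $\ell\le L\rho^{r_c}<\rho$ for small $\rho$. Also
\[
H\ell^n=L^nH^{1-r_c}\to0\quad\text{as }\rho\to0,\qquad H^r\ell^n=L^n\rho^{-n(r-1)}.
\]
Therefore, with $x_0=0$, $R=1$ and $t_0=0$,
\[
t^*\to h_2|B_1|^{2-p},\qquad\sigma\asymp\rho^{n(1-1/r)},\qquad H\asymp\sigma^{-rp\vartheta_r}.
\]
Let $t=3t^*/4$. Theorem \ref{upper}, applied to $H-u$ in $B_\ell$, gives
\[
\sup_{B_{\ell/2}}\big(H-u(\cdot,t)\big)\le C_2H\,(t/L^p)^{\frac1{2-p}}\le H/2
\]
if $L$ is large. Thus $u(\cdot,t)\ge c\,\sigma^{-rp\vartheta_r}$ near the origin.

The same theorem, applied on balls of radius $\rho$, gives $u(x,s)\le C_2(s/\rho^p)^{1/(2-p)}$ for $|x|$ near $2\rho$. The function
\[
C_2\left(\frac s{\rho^p}\right)^{\frac1{2-p}}\left(\frac{2\rho}{|x|}\right)^{\frac{n-p}{p-1}}
\]
is $p$-harmonic in $x\ne0$ and increasing in $s$, so it is a supersolution. By comparison it lies above $u$ in $B_6\setminus B_{2\rho}$. Since $\frac{n-p}{p-1}-\frac p{2-p}=\frac{n(1-1/r_c)}{p-1}$, we obtain
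\[
\inf_{B_1}u(\cdot,t)\le C\rho^{\frac{n(1-1/r_c)}{p-1}}\le C\sigma^\kappa .
\]
The quotient of this infimum by the values of $u(\cdot,t)$ near the origin is at most $C\sigma^{rp\vartheta_r+\kappa}$, and $\sigma\to0$ as $\rho\to0$. Hence \eqref{H} with $\e=1/2$ fails for every smaller power of $\sigma$, even when the supremum is replaced by $u(x_0,t_2)$. This completes the proof of Theorem \ref{harnack}.\qed

\section{Panorama and existing literature}\label{sec.pan}

\begin{itemize}
\item The ingredients of Section \ref{sec.upper} have classical sources. Barriers with infinite boundary values go back to Keller and Osserman \cite{Ke,Os}; for singular parabolic equations see \cite{DiB,BIV,KPS}. Closing an energy inequality by interpolation is the idea of Nash \cite{Na}. Energy proofs of extinction under strong absorption are developed in \cite{ADS}. Bounded test functions for $L^1$ data are in the spirit of \cite{BG}. For elliptic equations, Tilli \cite{Ti} replaced De Giorgi's iteration by a differential inequality. We have not found elsewhere the combination used here, in which \eqref{f} turns the local smoothing effect into an extinction statement.

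\item The scheme of Section \ref{sec.lower} is due to \cite{BV,BIV}. What differs is the proof of the flux bound, and the derivation of all bounds on extinction times from Proposition \ref{small} and comparison.

\item Our argument uses the explicit form of the operator. It does not replace the proofs in \cite{BDGL,DGVsub,FV} for equations with measurable coefficients.

\item The large solutions and the gradient energy inequality of \cite{BIV} are neither used nor reproved here. We make no claim for the limit case $p=1$, or for \eqref{positq} when $q=r_c=1$.
\end{itemize}

\section*{Appendix}

We state the standard facts used above; see \cite{DiB,Li} for A1 and A2, and \cite{EG} for A3.

\medskip
\noindent\textbf{A1. Test functions.} Let $u$ be a local weak subsolution. Let $\Theta(x,t,s)$ be locally Lipschitz, and suppose that $\Theta$ vanishes for $x$ outside a compact subset of $\Omega$ and that $F=\partial_s\Theta$ is nonnegative, bounded and Lipschitz. Steklov averaging gives, for $0<a<b\le T$,
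\[
\left[\int\Theta(x,t,u)\dx\right]_a^b\le
\int_a^b\!\!\int\Big(\Theta_t(x,t,u)-A(\nabla u)\cdot\nabla[F(x,t,u)]\Big)\dx\dt .
\]
For a solution of the Dirichlet problem in a ball $B$, equality holds. In that case $a=0$ is allowed, and the condition on the support may be replaced by $F(x,t,u)\in L^p(a,b;W^{1,p}_0(B))$.

\medskip
\noindent\textbf{A2. The Dirichlet problem and comparison.} For a ball $B$ and $0\le g\in L^\infty(B)$, there is a unique solution
\[
V\in C\big([0,\infty);L^2(B)\big)\cap L^p\big(0,\infty;W_0^{1,p}(B)\big)
\]
with $V(0)=g$, and $0\le V\le\|g\|_\infty$. Its extension by zero is a subsolution in $\RR^n$. To see this, test with $\varphi\min\{1,V/\delta\}$, where $\varphi\ge0$, and let $\delta\to0$.

Let $U$ be bounded and open. Let $w_1$ be a subsolution and $w_2$ a supersolution, both in $C([a,b];L^2(U))\cap L^p(a,b;W^{1,p}(U))$, with $(w_1-w_2)_+\in L^p(a,b;W^{1,p}_0(U))$. Then $\int_U(w_1-w_2)_+\dx$ is nonincreasing in time. This follows by testing with $\min\{1,(w_1-w_2)_+/\delta\}$ and using the monotonicity of $A$. In particular, it suffices for comparison that the initial traces be ordered in $L^1(U)$.

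\medskip
\noindent\textbf{A3. Sobolev functions.} An integrable function belongs to $W^{1,1}(\RR^n)$ if and only if it has a representative that is absolutely continuous on almost every line parallel to an axis, with integrable partial derivatives. Every such function satisfies $\|w\|_{n/(n-1)}\le C\|\nabla w\|_1$, where $n/(n-1)=\infty$ if $n=1$.

\end{document}
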